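\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sol}{q^{\mathrm{sol}}}
\newcommand{\qel}{q^{\mathrm{ell}}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}

\begin{document}
\title[Uniform asymptotics for KdV shock waves]{Uniform asymptotics for KdV shock waves\\ with one finite moment}
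\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive long-time asymptotics of Korteweg--de Vries (KdV) shock waves for steplike
data with a finite first moment and no smoothness. In the soliton region, $m$ moments on
the right give the error $o(t^{-m})$, and this exponent is optimal. We then continue the
asymptotics, without gaps, across the front and through the zone of modulated elliptic waves.
\end{abstract}
\maketitle

\section{Introduction and main results}

There are two rigorous approaches to the long-time behavior of KdV shock waves. Nonlinear
steepest descent reaches the oscillatory zone, but to our knowledge it has been carried
out there only for exponentially decaying data and only in closed subsectors. The
Marchenko equation of the classical inverse scattering transform tolerates polynomial
decay, but it has been used only in the soliton region and within logarithmic distance of
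the front. We show that the Marchenko equation, read as an extremal problem in a Hardy
space, covers all these regions, including the transition between them. It does so under
the usual hypothesis of scattering theory, a finite first moment.

We consider
\be\label{kdv}
q_t-6qq_x+q_{xxx}=0,\qquad q(x,0)=q_0(x),
\ee
where $q_0$ is real and measurable and, for some $c>0$ and some real $m\ge1$,
\be\label{ini}
\int_0^\infty(1+x)^m|q_0(x)|\,dx+\int_{-\infty}^0(1+|x|)\,|q_0(x)+c^2|\,dx<\infty .
\ee
By $q(x,t)$ we mean the solution given by the Marchenko equation (Section~\ref{S:cauchy}).
This is the function studied in \cite{EMT}. For $m\ge5/2$ it is the classical solution
of \cite{GR}. In general it is a continuous weak solution for $t>0$.

Let $-\kappa_N^2<\dots<-\kappa_1^2<-c^2$ be the eigenvalues of $-\pa_x^2+q_0$, let
$\gamma_j$ be the right norming constants, and let $W(\la)$ be the Wronskian of the Jost
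solutions. Put
\[
w(h)=\frac{2h\sqrt{c^2-h^2}}{\pi|W(-h^2)|^2},\quad 0<h<c,\qquad
B(z)=\prod_{j=1}^N\frac{z-\kappa_j}{z+\kappa_j}.
\]
Set $\alpha=\frac12$ if $W(-c^2)\ne0$ and $\alpha=-\frac12$ otherwise (the resonant case).
Then $w(h)\sim w_0(c-h)^\alpha$ as $h\uparrow c$, with $w_0>0$. Finally, let
\[
\sol(x,t)=-\sum_{j=1}^N\frac{2\kappa_j^2}{\cosh^2\big(\kappa_jx-4\kappa_j^3t
-\frac12\log\frac{\gamma_j^2}{2\kappa_j}-\sum_{i>j}\log\frac{\kappa_i-\kappa_j}{\kappa_i+\kappa_j}\big)} .
\]

\begin{theorem}\label{T1}
Assume \eqref{ini} and let $\tau>-1-\alpha$. Then, as $t\to\infty$,
\[
q(x,t)=\sol(x,t)+o(t^{-m})+O(t^{-1-\alpha-\tau})
\]
uniformly for $x\ge4c^2t+\frac{\tau}{2c}\log t$. The exponent $m$ cannot be increased, and
for $\tau=-1-\alpha$ the difference $q-\sol$ does not tend to zero uniformly.
\end{theorem}

To describe the solution behind the front, define for $j=0,1,2,\dots$
\[
\la_j(x,t)=\frac{w_0B(c)^2\,j!\,\Gamma(j+1+\alpha)}{(2c)^{2j+1}(16c^2t)^{2j+1+\alpha}}\,\E^{8c^3t-2cx}.
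\]
For $-6c^2<x/t<4c^2$ let $a=a(x/t)\in(0,c)$ be the unique solution of
\be\label{defa}
\int_0^a(h^2-\mu^2)\sqrt{\frac{a^2-h^2}{c^2-h^2}}\,dh=0,\qquad \mu^2=\frac{x}{12t}+\frac{c^2-a^2}{2}.
\ee
With $\dn$ and the complete elliptic integral $\mathbf K$ taken with modulus $a/c$, put
\begin{align*}
\qel(x,t)&=c^2-a^2-2c^2\dn^2\big(c\,(x-2(a^2+c^2)t-x_0)+\mathbf K\big),\\
x_0&=\frac1\pi\int_a^c\frac{\log\big(2\pi w(h)B(h)^2\big)}{\sqrt{(h^2-a^2)(c^2-h^2)}}\,dh .
\end{align*}

\begin{theorem}\label{T2}
Assume \eqref{ini} with $m=1$. The following holds as $t\to\infty$.
\begin{enumerate}
\item[(i)] For every $M>0$, uniformly for $x\ge4c^2t-M\log t$,
\[
q(x,t)=\sol(x,t)-\sum_{0\le j\le\log t}\frac{2c^2}{\cosh^2\big(\frac12\log\la_j(x,t)\big)}+o(1).
\]
\item[(ii)] For every $\varepsilon>0$ and every function $M(t)\to\infty$,
\[
q(x,t)=\qel(x,t)+o(1)
\]
uniformly for $(-6c^2+\varepsilon)t\le x\le4c^2t-M(t)\log t$.
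\end{enumerate}
\end{theorem}

By a diagonal argument, (i) remains true with $M$ replaced by some function tending to
infinity. The two regions then overlap, so Theorem~\ref{T2} gives uniform asymptotics on
the whole half-line $x\ge(-6c^2+\varepsilon)t$.

The closest earlier results are due to Egorova, Michor and Teschl and to Egorova,
Piorkowski and Teschl. Both extend \cite{EGKT}.

\begin{proposition*}[\cite{EMT}]
Let $m\ge3$ be an integer and $q_0\in C^2(\R)$. Suppose that the deviations of $q_0$,
$q_0'$, $q_0''$ from their limits have $m$ finite moments on both half-axes. Then
$q=\sol+O(t^{-(m-3/2-\varepsilon)})$ for $x\ge4c^2t+\frac{m-3/2-\varepsilon}{2c}\log t$.
\end{proposition*}

\begin{proposition*}[\cite{EPT}]
Suppose that $\E^{\eta x}(|q_0(x)|+|q_0(-x)+c^2|)\in L^1(\R_+)$ for some $\eta>0$ and that
$x^4q_0^{(i)}\in L^1(\R)$ for $i=1,\dots,7$. Then $q$ equals a modulated one-gap solution
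up to $O(t^{-1})$ for $(-6c^2+\varepsilon)t\le x\le(4c^2-\varepsilon)t$.
\end{proposition*}

\begin{remark}
Theorem~\ref{T1} contains the first proposition. It needs no derivatives and only one
moment on the left. In the region of \cite{EMT} it gives the error $O(t^{-m+\varepsilon})$,
or $O(t^{-m+1+\varepsilon})$ in the resonant case, and for $\tau>m-1-\alpha$ it gives
$o(t^{-m})$.

Theorem~\ref{T2}(ii) replaces exponential decay and seven derivatives by one moment, and
it includes the transition zone $4c^2t-x=o(t)$. In this generality we obtain no rate, so
for the data of \cite{EPT} the error found there remains better. The region
$x\le-6c^2t+o(t)$ is not treated.

The elliptic wave goes back to Gurevich and Pitaevskii \cite{GP}; for soliton gases it
appears in the above form in \cite{GGJM}. The asymptotic solitons in (i) are due to
Khruslov \cite{Kh}. We include a short proof because we need them for all data
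\eqref{ini}. For the modified KdV equation with an analytic reflection coefficient and
without resonance or solitons, the transition zone was analyzed by Bertola and Minakov
\cite{BM}, who also used Laguerre polynomials at the front.
\end{remark}

Several tools are borrowed. The splitting in Lemma~\ref{L:split} is a variant of analytic
approximation \cite{GT}; see also \cite{GR}. The phase function of Section~\ref{S:ext} is
the $g$-function of \cite{EGKT}. The link between Marchenko equations and reproducing
kernels is in the spirit of Volberg and Yuditskii \cite{VY}. Bounding an extremal problem
from both sides by a model with multivalued functions is Widom's method \cite{Wi}, and the
discretization of potentials is standard in weighted approximation \cite{To}.

We write $A\lesssim A'$ if $A\le CA'$ with $C$ independent of $x$ and $t$, and $\asymp$
for a two-sided bound. The letter $c_0$ denotes small positive constants of the same kind.

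\section{Scattering theory for the Schr\"odinger operator}

Let $R(k)$ be the right reflection coefficient of $q_0$. Put
\[
d\rho(h)=\mathbf 1_{(0,c)}(h)\,w(h)\,dh+\sum_{j=1}^N\gamma_j^2\,d\delta_{\kappa_j}(h),\qquad
\sigma(x)=\int_x^\infty|q_0(s)|\,ds,
\]
and let $\kappa$ be the maximum of the support of $\rho$. The right Marchenko kernel is
\[
F(y,t)=\frac1{2\pi}\int_\R R(k)\E^{8\I k^3t+\I ky}dk+\int\E^{8h^3t-hy}d\rho(h),
\]
where the first integral is taken in the $L^2$ sense. We use the following facts.

\begin{lemma}[\cite{DT,EGLT,M}]\label{L:scat}
Assume \eqref{ini}.
\begin{enumerate}
\item[(a)] $R$ is continuous, $R(-k)=\overline{R(k)}$, $|R(k)|<1$ for $k\ne0$, and
$R(k)=O(1/k)$ at infinity.
\item[(b)] $w$ is continuous and positive on $(0,c)$, $w(h)=O(h)$ as $h\downarrow0$, and
$w(h)(c-h)^{-\alpha}\to w_0\in(0,\infty)$ as $h\uparrow c$.
\item[(c)] $F(\cdot,0)$ is locally absolutely continuous, and for $x\ge0$
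\[
|F(2x,0)|\lesssim\sigma(x),\qquad |F_y(2x,0)-\tfrac14q_0(x)|\lesssim\sigma(x)^2 .
\]
\end{enumerate}
\end{lemma}

Fix $h_0\in(0,c)$. For $x=4c^2t+O(\log t)$ and $\Lambda=16c^2t$, part (b) and Laplace's
method give
\be\label{mom}
\mathsf m_j:=\int_{h_0}^c(c-h)^j\E^{8h^3t-2hx}w(h)\,dh
=w_0\frac{\Gamma(j+1+\alpha)}{\Lambda^{j+1+\alpha}}\,\E^{8c^3t-2cx}(1+o(1)).
\ee
Indeed, the exponent is convex in $h$, is maximal at $h=c$, and has slope
$\Lambda(1+o(1))$ there.

\section{The Cauchy problem for data of the class \eqref{ini}}\label{S:cauchy}

Let $\delta>0$ and $h_0\in(0,c)$ satisfy $64h_0^2\le\delta$. Set
\[
G(y,t)=F(y,t)-\int_{[h_0,\infty)}\E^{8h^3t-hy}d\rho(h),\qquad
\eta(y)=\sigma(y/4)+\E^{-h_0y/4}.
\]
The function $\eta$ is decreasing and integrable on $\R_+$, and $\eta(y)=o(y^{-m})$.

\begin{lemma}\label{L:split}
Let $t\ge1$.
\begin{enumerate}
\item[(a)] $|G(y,t)|+t^{1/3}|G_y(y,t)|\lesssim\eta(y)$ for $y\ge2\delta t$.
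\item[(b)] $G=G_1+G_2$, where $|G_2|+|\pa_yG_2|\lesssim\eta(\max\{y,2\delta t\})$ for all $y\in\R$ and
\[
G_1(y,t)=\frac1{2\pi\I}\int_{\re z=2h_0}r_t(z)\E^{8z^3t-zy}dz,\qquad|r_t(z)|\lesssim\E^{2h_0\delta t}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_0=G(\cdot,0)$ and
\[
A_t(y)=(24t)^{-1/3}\mathrm{Ai}\big((24t)^{-1/3}y\big)=\frac1{2\pi\I}\int_{\re z=2h_0}\E^{8z^3t-zy}dz .
\]
By Lemma~\ref{L:scat}, both $\int_0^{h_0}\E^{-hy}w\,dh$ and $G_0$ are integrable on $\R_+$.
On $\R_-$, $G_0$ is the sum of an $L^2$ function and $O(\E^{h_0|y|})$. The function $A_t$
is bounded and decays superexponentially at $+\infty$. It has Fourier multiplier
$\E^{8\I k^3t}$, and $A_t*\E^{-h\,\cdot}=\E^{8h^3t}\E^{-h\,\cdot}$ for $h>0$. Hence
$G(\cdot,t)=A_t*G_0$, and the integral converges absolutely.

For $X>0$ write $G=G_1^X+G_2^X$, where $G_2^X=A_t*(G_0\mathbf 1_{(X,\infty)})$. Then
$G_1^X$ is a contour integral as in (b), with
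$r(z)=\int_{-\infty}^XG_0(s)\E^{zs}ds=O(\E^{2h_0X})$. For $y\ge2\delta t$ and $X\le y/2$
this gives
\be\label{G1}
|G_1^X|+|\pa_yG_1^X|\lesssim\E^{64h_0^3t-2h_0(y-X)}\le\E^{-h_0y/2}\lesssim t^{-1/3}\eta(y).
\ee
By Lemma~\ref{L:scat}(c), the measure $d\pi_X=d(G_0\mathbf 1_{(X,\infty)})$ has total
variation $O(\eta(2X))$. With $\tilde A_t(y)=-\int_y^\infty A_t$ we have
\be\label{G2}
G_2^X=\tilde A_t*d\pi_X,\qquad\pa_yG_2^X=A_t*d\pi_X .
\ee
Since $|\tilde A_t|+t^{1/3}|A_t|\lesssim1$, we get
$|G_2^X|+t^{1/3}|\pa_yG_2^X|\lesssim\eta(2X)$ on $\R$. Now (a) follows with $X=y/2$. For
(b) take $X=\delta t$; when $y\ge2\delta t$, apply (a) and \eqref{G1} to $G_2=G-G_1$.
\end{proof}

The same proof shows that, for each $t>0$, $F(\cdot,t)\in C^1(\R)$ and
$|F|+|F_y|\le C_t\eta$ near $+\infty$. Let $\mathbb F_x$ be the operator on $L^2(x,\infty)$
with kernel $F(y+s,t)$. It is compact, and $1+\mathbb F_x>0$ because $|R|<1$ a.e.\ and
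$\rho\ge0$. Suppressing $t$, put
\[
\RR_x=(1+\mathbb F_x)^{-1},\qquad K(x,\cdot)=-\RR_xF(x+\cdot),\qquad q(x,t)=-2\frac{d}{dx}K(x,x).
\]

\begin{remark}
Replacing $G$ by $G_1^X$ gives a smooth, exponentially decaying solution of
$F_t+8F_{yyy}=0$. As $X\to\infty$ it converges to $F$ in $C^1$, with a common integrable
majorant on right half-lines, locally uniformly in $t>0$. On any compact subset of
$\R\times(0,\infty)$ it therefore produces, for large $X$, classical solutions of the KdV
equation \cite{M}, and these converge uniformly to $q$. So $q$ is a continuous weak
solution. As $t\downarrow0$, $\mathbb F_x$ converges in norm and $F$ converges in
$L^2(x,\infty)$. Hence $q(\cdot,t)\to q_0$ in $H^{-1}_{\rm loc}$.
\end{remark}

Let $\Phi_xf=f(x)+\int_x^\infty K(x,s)f(s)\,ds$. If $f$ is continuous and square
integrable at $+\infty$, the equation for $\RR_xf$ gives $(\RR_xf)(x)=\Phi_xf$.
Differentiating that equation gives $\pa_x\RR_xf=-K(x,\cdot)\,\Phi_xf$. Hence, for two
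such functions,
\be\label{der}
\frac d{dx}\langle\RR_xf,g\rangle=-\Phi_xf\;\overline{\Phi_xg},
\ee
where $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(x,\infty)$.

\section{Proof of Theorem \ref{T1}}

\subsection{Reflectionless potentials}
Let $\rho^0$ be a finite positive measure with compact support in $(0,\kappa]$ and let
$F^0(y)=\int\E^{-hy}d\rho^0(h)$. Denote the objects corresponding to $F^0$ by
$\mathbb F_x^0,\RR_x^0,K^0,\Phi_x^0$, and the potential by $p$. With $e_z(y)=\E^{-zy}$,
the Jost solution of $\phi''=(p+z^2)\phi$ is $\phi(z,x)=\Phi_x^0e_z$. Put
\[
\psi(z,x)=\E^{zx}\phi(z,x)=1+\int_0^\infty K^0(x,x+s)\E^{-zs}ds .
\]

\begin{lemma}[see \cite{M2}]\label{L:refl}
We have $-2\kappa^2\le p\le0$, and $|\psi(z,x)|\le1$ for $\re z\ge0$. There is a positive
measure $\varsigma_x$ on $[-\kappa,\kappa]$, of mass $-p(x)/2$, such that
\[
\frac{\pa_x\psi(z,x)}{\psi(z,x)}=\int\frac{d\varsigma_x(s)}{z-s},\qquad|z|>\kappa .
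\]
\end{lemma}

For a measure with finitely many atoms $h_j$ this expresses the formula
$\psi=\prod_j\frac{z-s_j(x)}{z+h_j}$, in which the $s_j$ are real and decreasing and the
$|s_j|$ interlace with $0$ and the $h_j$. The general case follows by weak approximation.

We need two consequences. First,
\be\label{psix}
|\pa_x\psi(z,x)|\le\frac{C(\kappa)}{1+|z|},\qquad z\in\I\R .
\ee
For $|z|\ge2\kappa$ this is immediate. For $|z|\le2\kappa$ both $\phi$ and $\phi''$ are
bounded, hence so is $\phi'$. Second, pair the Marchenko equation with $K^0(x,\cdot)$ and
add its value at $y=x$. This gives
$\|K^0(x,\cdot)\|^2+K^0(x,x)+\int\phi(h,x)^2d\rho^0=0$. Since $\RR^0_x\ge0$, it follows that
\be\label{Knorm}
\|K^0(x,\cdot)\|^2\le-K^0(x,x)\le F^0(2x).
\ee

\subsection{A perturbation estimate}
Suppose that $F=F^0+H$, and let $\mathbb H_x=\mathbb F_x-\mathbb F_x^0$. Define
\[
f_x(y)=\Phi_x^0H(\cdot+y),\qquad I(x)=\Phi_x^0f_x,\qquad
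\|f\|_0^2=\langle\RR_x^0f,f\rangle\le\|f\|^2 .
\]

\begin{lemma}\label{L:pert}
If $-\frac12(1+\mathbb F_x^0)\le\mathbb H_x\le\frac12(1+\mathbb F_x^0)$, then
\[
|q-p-2I'|\le8\|f_x\|_0\|\pa_xf_x\|_0+2\big(|I|+2\|f_x\|_0^2\big)^2 .
\]
\end{lemma}

\begin{proof}
Subtracting the two Marchenko equations gives $(K-K^0)(x,\cdot)=-\RR_xf_x$. Hence
$\Delta=K(x,x)-K^0(x,x)$ satisfies
\[
\Delta=-\Phi_xf_x=-I+\langle\RR_xf_x,f_x\rangle .
\]
By \eqref{der}, $\Delta'=-I'+2\langle\RR_xf_x,\pa_xf_x\rangle-\Delta^2$. It remains to use
$q-p=-2\Delta'$ and $0\le\RR_x\le2\RR_x^0$.
\end{proof}

Suppose that $|H(2x+s)|+|H'(2x+s)|\le\bar\eta(s)$ for $s\ge0$. Schur's test, Plancherel's
theorem, $|\psi|\le1$ and \eqref{psix} give
\be\label{small}
\|\mathbb H_x\|\le\|\bar\eta\|_{L^1},\qquad\|f_x\|+\|\pa_xf_x\|\lesssim\|\bar\eta\|_{L^2}.
\ee
Moreover,
\be\label{Iform}
I(x)=H(2x)+\int_0^\infty H(2x+s)\,\mathsf k(x,s)\,ds,\qquad
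\int_0^\infty\mathsf k(x,s)\E^{-zs}ds=\psi(z,x)^2-1 .
\ee

\subsection{The soliton region}
Take $\delta=c^2$, $h_0=c/8$ and $\rho^0=\sum_j\gamma_j^2\E^{8\kappa_j^3t}\delta_{\kappa_j}$.
Then $p$ is the $N$-soliton solution, and $p=\sol+O(\E^{-c_0t})$ for $x\ge c^2t$
(see \cite[Lemma 4.1]{EMT}). Here $H=G+\int_{h_0}^c\E^{8h^3t-hy}w\,dh$, so by
Lemma~\ref{L:split}(a) we may take
\[
\bar\eta(s)=C\eta(2x+s)+C\,\mathsf m_0\,\E^{-h_0s}.
\]
The integral $\mathsf m_0$ decreases in $x$. So \eqref{mom} gives
$\mathsf m_0\lesssim t^{-1-\alpha-\tau}$ throughout our region. Consequently
\[
\bar\eta(0)=o(t^{-m})+O(t^{-1-\alpha-\tau}),\qquad\|\bar\eta\|_{L^1}=o(1),\qquad
\|\bar\eta\|_{L^2}^2=o(\bar\eta(0)).
\]
The functions $\psi^2-1$ and $\pa_x\psi^2$ are uniformly bounded on $\I\R$. They lie in a
fixed finite-dimensional space of rational functions with poles at the points $-\kappa_j$.
Hence $|\mathsf k|+|\pa_x\mathsf k|\lesssim\E^{-cs}$, and \eqref{Iform} gives
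$|I|+|I'|\lesssim\bar\eta(0)$. By Lemma~\ref{L:pert} and \eqref{small},
\be\label{first}
q-p=2I'+o(\bar\eta(0))=O(\bar\eta(0)).
\ee
This is the asymptotic formula of Theorem~\ref{T1}.

\subsection{Optimality}
Choose $q_0$ with $N=1$ and $q_0(x)=x^{-m-1}\log^{-2}x$ for large $x$. Then \eqref{ini}
holds and $\sigma(x)\asymp x^{-m}\log^{-2}x$. Let $x=4\kappa_1^2t+O(1)$. Here
$\mathsf m_0$ is exponentially small, so $\bar\eta(0)\asymp\sigma(x)$. By
Lemma~\ref{L:split}(a), $H'=O(t^{-1/3}\sigma(x))$ on $[2x,\infty)$. Thus \eqref{Iform} gives
\[
I'=G(2x,t)\,\pa_x\psi(0,x)^2+o(\sigma(x)),\qquad\psi(0,x)=\tanh(\kappa_1x-4\kappa_1^3t+\mathrm{const}).
\]
To evaluate $G(2x,t)$, use \eqref{G1} and \eqref{G2} with $X=x$, together with
\[
|\tilde A_t(u)+\mathbf 1_{\{u<0\}}|\lesssim(1+t^{-1/3}|u|)^{-3/4},\qquad
|G_0'(s)|\lesssim\sigma(x)/x\quad(s\ge x).
\]
Splitting the integral in \eqref{G2} at $|2x-s|=t^{1/2}$, we get
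$G(2x,t)=G_0(2x)+o(\sigma(x))$. By Lemma~\ref{L:scat}(c),
$G_0(2x)\sim-\frac12\sigma(x)$. Now \eqref{first} yields
\[
q-\sol=-\sigma(x)\big(\pa_x\psi(0,x)^2+o(1)\big).
\]
So the error has exact order $t^{-m}\log^{-2}t$.

On the curve $x=4c^2t-\frac{1+\alpha}{2c}\log t$ the quantity $\la_0$ is constant. The
last claim of Theorem~\ref{T1} therefore follows from Theorem~\ref{T2}(i), whose proof
does not use it. \qed

\section{Reduction to an extremal problem}\label{S:ext}

From now on $m=1$, $\varepsilon$ is fixed, and $(-6c^2+\varepsilon)t\le x\le4c^2t$.
Whenever $a$ occurs, $x<4c^2t$.

\subsection{The phase function}
Substitute $h=as$ in the first equation of \eqref{defa}. It says that $\mu^2/a^2$ is the
mean of $s^2$ for the weight $\sqrt{(1-s^2)/(c^2-a^2s^2)}$ on $(0,1)$. The ratio of two
such weights is monotone in $s$, so this mean increases from $\frac14$ to $\frac13$ as $a$
goes from $0$ to $c$. Hence $x/t=12\mu^2-6(c^2-a^2)$ increases from $-6c^2$ to $4c^2$.
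Thus $a$ is well defined, and $a\ge a_0>0$ in our region. Put
\[
\ell=c-a,\qquad n=t\ell,\qquad\chi(u)=u^{3/2}(1+u)^{-1/2}.
\]
Since $0\le1-\sqrt{(a^2-h^2)/(c^2-h^2)}\le2\ell/(c-h)$ on $(0,a)$, we have
\be\label{nlog}
4c^2t-x\lesssim n\log(2c/\ell).
\ee
All constants below are uniform in $a\in[a_0,c)$.

In $\Omega=\{\re z>0\}\setminus[a,c]$ define
\[
\Theta(z)=12t\int_a^z(\zeta^2-\mu^2)\sqrt{\frac{\zeta^2-a^2}{\zeta^2-c^2}}\,d\zeta,\qquad
U(z)=\re\big(4z^3t-zx-\Theta(z)\big),
\]
where the root tends to $1$ at infinity. By \eqref{defa}, $\re\Theta$ is single-valued and
vanishes on $\I\R\cup[a,c]$, and $U$ is bounded. Subscripts $\pm$ denote boundary values
on the upper and lower side of $[a,c]$.

\begin{lemma}\label{L:phase}
\begin{enumerate}
\item[(a)] $U(z)=\int_a^c\log\big|\frac{z+h}{z-h}\big|\,d\nu(h)$, where $d\nu=\frac1\pi|\Theta_+'(h)|\,dh$.
\item[(b)] There is $\delta_1>0$ such that, for all sufficiently small $h_0>0$,
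$\re\Theta(z)\le-2\delta_1h_0t(1+|z|^2)$ on the line $\re z=2h_0$.
\item[(c)] For such $h_0$ we have
\begin{align*}
\re\Theta(a+\ell u\E^{\pm\I\pi/8})&\ge c_0n\chi(u),&&u\ge0,\\
\re\Theta(a-\ell u)&\le-c_0n\chi(u),&&h_0\le a-\ell u\le a,\\
\re\Theta(z)&\ge8c^2t(z-c),&&z>c .
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $(a,c)$ we have $\Theta_\pm'=\mp\I|\Theta_+'|$. So both sides of the formula are
bounded, vanish on $\I\R$, and have Laplacian $-2\pi\nu$.

(b) On $\I\R$ we have $\Theta'\le-c_0t(1+|z|^2)$. In the strip $0\le\re z\le a_0/2$ we
have $|\Theta''|\lesssim t(1+|z|)$. Integrate horizontally.

(c) On the upper ray, $\arg(z\pm\mu)$ and $\arg\frac{z+a}{z+c}$ lie in $[0,\frac\pi8]$,
and $\arg\frac{z-a}{z-c}\in[-\frac{7\pi}8,0]$. Hence
$|\arg(\E^{\I\pi/8}\Theta')|\le\frac{7\pi}{16}$. Also $|\Theta'|\gtrsim t\sqrt{u/(1+u)}$,
because $\mu^2\le a^2/3$. Integration gives the first bound; the lower ray is symmetric.
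The same lower bound for $\Theta'$ gives the second claim on $[\frac{a+\mu}2,a]$. On
$[h_0,\frac{a+\mu}2]$ we have $\Theta\le-c_0t$, since $\Theta(0)=0$ and $\Theta$ decreases
on $(0,\mu)$ and increases on $(\mu,a)$. Finally, $\Theta'\ge8c^2t$ on $(c,\infty)$.
\end{proof}

We fix $\delta=\min\{\delta_1,c^2\}$, and then $h_0<a_0/8$ so small that (b) holds and
$64h_0^2\le\delta$. From now on $p=p(x,t)$ is the reflectionless potential with
\[
d\rho^0=\mathbf 1_{[h_0,\infty)}\E^{8h^3t}d\rho .
\]

\subsection{Recovering the potential from a reproducing kernel}
For $\varphi\in L^2(x,\infty)$, the function $f(z)=\int_0^\infty\varphi(x+s)\E^{-zs}ds$
belongs to the Hardy space $H^2$ of the right half-plane. The form
$\langle(1+\mathbb F_x^0)\varphi,\varphi\rangle$ equals
\[
Q(f)=\frac1{2\pi}\int_{\I\R}|f|^2|dz|+\int_{[h_0,\infty)}|f(h)|^2\E^{8h^3t-2hx}d\rho(h).
\]
Let $\KK$ be the reproducing kernel of $(H^2,Q)$. For real $z,\zeta>\kappa$, \eqref{der},
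the Wronskian identity and Lemma~\ref{L:refl} give
\be\label{kernel}
\begin{aligned}
\KK(z,\zeta)&=\E^{(z+\zeta)x}\int_x^\infty\phi(z,y)\phi(\zeta,y)\,dy\\
&=\frac{\psi(z,x)\psi(\zeta,x)}{z+\zeta}\Big(1+\int\frac{d\varsigma_x(s)}{(z-s)(\zeta-s)}\Big).
\end{aligned}
\ee
Define
\[
\mathcal A_z[\KK]=8z^2\log\frac{9\,\KK(z,2z)^2}{8\,\KK(z,z)\KK(2z,2z)}.
\]
This does not change if the kernel is multiplied by $\gamma(z)\gamma(\zeta)$. Suppose
that, up to such a factor, $(z+\zeta)\KK(z,\zeta)=1-\frac{A}{2z\zeta}+O(z^{-3})$ for
$z\asymp\zeta$. Then $\mathcal A_z[\KK]=A+O(1/z)$. So \eqref{kernel} implies
\be\label{angle}
p(x,t)=\mathcal A_z[\KK]+O(1/z),\qquad z\to+\infty,
\ee
with a constant depending only on $\kappa$. It therefore suffices to find the asymptotics
of $\KK$ at two fixed points, up to a factor $\gamma(z)\gamma(\zeta)$.

\subsection{The model space}
Write $2\pi w(h)B(h)^2=(c-h)^\alpha\omega(h)$. The function $\omega$ is continuous and
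positive on $[h_0,c]$. Given $\epsilon_1\in(0,1]$, choose $\omega_1$ such that
$1/\omega_1(h)$ is a real polynomial in $1/h$ and $|\log(\omega/\omega_1)|\le\epsilon_1$
on $[h_0,c]$.

Let $b(z)=\frac{z-c}{z+c}$. Let $D$ be the multivalued zero-free analytic function in
$\Omega$ for which $\log|D|-\frac\alpha2\log|b|$ is bounded, $|D|=1$ on $\I\R$, and
$|D|^2=(c-h)^\alpha\omega_1(h)$ on $(a,c)$. By the maximum principle,
\be\label{Dbound}
|D|\asymp|b|^{\alpha/2}\quad\text{in }\Omega .
\ee
Put $E=\E^{4z^3t-zx-\Theta}D$, normalized to be positive on $(c,\infty)$. Thus
$|E|=\E^U|D|$.

Let $Y(z)=\sqrt{(z^2-a^2)(z^2-c^2)}\sim z^2$ and $v(z)=\int_z^\infty d\zeta/Y$, so that
$z=c/\sn(cv)$. The map $v$ takes $\Omega$ conformally onto the cylinder
$\{0<\re v<L\}/\I\Pi\Z$, where
\[
L=\frac{\mathbf K}c,\qquad\frac\pi{2c}\le L\lesssim\log\frac{2c}\ell,\qquad
\Pi=2\int_a^c\frac{dh}{|Y|}\in\Big[\frac\pi c,\frac\pi{a_0}\Big].
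\]
The imaginary axis goes to $\re v=0$ and the cut goes to $\re v=L$.

Let $\MM$ be the space of single-valued holomorphic functions $f$ in $\Omega$ such that
$fEY^{1/2}$ is of Hardy class $H^2$ on the cylinder. Its norm is
\[
\|f\|_\MM^2=\frac1{2\pi}\int_{\I\R}|f|^2|dz|+\frac1{2\pi}\int_a^c\big(|f_+|^2+|f_-|^2\big)|E|^2dh .
\]
Since $EY^{1/2}$ is bounded near the cut, $H^2\subset\MM$. Moreover
$\|f\|_\MM^2\lesssim Q(f)$ for $f\in H^2$.

Let $\bar U$ be the mean of $\log|E|$ over the circle $\re v=L$. Then $E\,\E^{-\bar Uv/L}$
is single-valued, while $Y^{1/2}$ changes sign around the cut. Fourier expansion on the
cylinder shows that $\MM$ has the orthonormal basis
\[
g_\beta=\Big(\frac\Pi{2\pi}(1+\E^{2\beta L})\Big)^{-1/2}\frac{\E^{\beta v}}{EY^{1/2}},\qquad
\beta\in\beta_0+\frac{2\pi}\Pi\Z,\quad\beta_0=\frac{\bar U}L+\frac\pi\Pi .
\]
Note that $|g_\beta E|\lesssim|Y|^{-1/2}$ in $\Omega$. For real $z,\zeta>c$ put
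\begin{align*}
S(z,\zeta)&=E(z)E(\zeta)\sum_\beta g_\beta(z)g_\beta(\zeta)=\frac{\Sigma(v(z)+v(\zeta))}{\sqrt{Y(z)Y(\zeta)}},\\
\Sigma(v)&=\frac{2\pi}\Pi\sum_\beta\frac{\E^{\beta v}}{1+\E^{2\beta L}}.
\end{align*}

\begin{lemma}\label{L:model}
Let $\qel_1$ be $\qel$ with $\omega$ replaced by $\omega_1$. Then
$\mathcal A_z[S]=\qel_1(x,t)+O(1/z)$, uniformly in $x$, $t$ and $\omega_1$. Moreover,
$S(z,\zeta)\asymp1$ for fixed large $z,\zeta$.
\end{lemma}

\begin{proof}
Let $\beta_-$ be the largest nonpositive exponent. Then
\[
\frac\Pi{2\pi}\Sigma(v)=\frac{\E^{\beta_-v}}{1-\E^{-2\pi v/\Pi}}
+\sum_{\beta>0}\frac{\E^{\beta v}}{1+\E^{2\beta L}}-\sum_{\beta\le0}\frac{\E^{\beta v}}{1+\E^{-2\beta L}},
\]
and both series converge for $|\re v|<2L$. It follows that
$\Sigma(v)=v^{-1}+d_0+d_1v+O(v^2)$ with uniform bounds, which gives the last claim. It
also follows that $\Sigma$ is meromorphic, has one simple pole per period cell, and
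satisfies
\[
\Sigma(v+2L)=-\Sigma(v),\qquad\Sigma(v+\I\Pi)=\E^{\I\beta_0\Pi}\Sigma(v).
\]
Integrating $v\Sigma'/\Sigma$ around a cell shows that its only zero is, up to sign and
periods, $v_0=\beta_0L\Pi/\pi+\I\Pi/2$.

Let $\wp(v)=c^2\sn^{-2}(cv)-\frac13(a^2+c^2)$ be the Weierstrass function with periods
$2L$ and $\I\Pi$. The function $\Sigma(v)\Sigma(-v)$ is elliptic and equals
$d_0^2-2d_1-\wp(v)$. So $d_0^2-2d_1=\wp(v_0)$.

Since $v(z)=z^{-1}+\frac16(a^2+c^2)z^{-3}+O(z^{-5})$, the function
$\log((z+\zeta)S(z,\zeta))$ is a sum of terms depending on one variable only, plus
\[
\frac{2d_1-d_0^2+\frac16(a^2+c^2)}{z\zeta}+O(z^{-3}).
\]
Using $\sn(s+\I c\Pi/2)=c/(a\sn s)$, we obtain, up to $O(1/z)$,
\[
\mathcal A_z[S]=2\wp(v_0)-\tfrac13(a^2+c^2)=c^2-a^2-2c^2\dn^2(c\beta_0L\Pi/\pi).
\]
Finally, $\int_a^ch\,|Y|^{-1}dh=\frac\pi2$ and $\int_a^ch^3|Y|^{-1}dh=\frac\pi4(a^2+c^2)$.
Therefore
\[
\frac{c\beta_0L\Pi}\pi=\frac c\pi\int_a^c\frac{\log|E|^2}{|Y|}\,dh+\mathbf K
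=c\big(2(a^2+c^2)t-x+x_0\big)+\mathbf K,
\]
with $x_0$ computed from $\omega_1$. The lemma follows because $\dn$ is even and
$2\mathbf K$-periodic.
\end{proof}

\subsection{Removing the reflection coefficient}

\begin{lemma}\label{L:red}
As $t\to\infty$, $q(x,t)-p(x,t)\to0$ uniformly for $(-6c^2+\varepsilon)t\le x\le4c^2t$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:pert} with $H=G$. We show that $I$, $I'$, $\|f_x\|_0$,
$\|\pa_xf_x\|_0$ and the norm of $\mathbb H_x$ relative to $1+\mathbb F_x^0$ all tend to
zero. These quantities are linear or subadditive in $H$, so the two parts in
Lemma~\ref{L:split}(b) can be treated separately. For $x\ge\delta t$ we use
Lemma~\ref{L:split}(a) instead and take $G_1=0$, $G_2=G$.

For $G_2$ we may take $\bar\eta(s)=C\eta(\max\{2x+s,2\delta t\})$. Then
\[
\|\bar\eta\|_{L^\infty}=o(t^{-1}),\qquad\|\bar\eta\|_{L^1}=o(1),\qquad\|\bar\eta\|_{L^2}=o(t^{-1/2}).
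\]
At the point $4\kappa^2t$ the right side of \eqref{Knorm} is bounded, and
$|\frac d{dx}K^0(x,x)|\le\kappa^2$. Hence $\|K^0(x,\cdot)\|^2\lesssim t$ in our region. By
Plancherel's theorem, $|\psi|\le1$ and \eqref{psix}, we get
$\|\mathsf k\|_{L^2}\lesssim t^{1/2}$ and $\|\pa_x\mathsf k\|_{L^2}\lesssim1$. The claim for
$G_2$ now follows from \eqref{small} and \eqref{Iform}.

For $G_1$ we have $x\le c^2t$, so $a$ stays in a compact subset of $(0,c)$. On the line
$\re z=2h_0$ we then have $|D|\asymp1$, $\re v\asymp|Y|^{-1}$ and $\re v\le L-c_0$.
Expanding $f\in H^2$ in the basis $g_\beta$ gives
\[
|f(z)E(z)|^2\le|Y(z)|^{-1}\,\Sigma(2\re v(z))\,\|f\|_\MM^2\lesssim Q(f).
\]
The supremum of $|f(z)|^2/Q(f)$ equals $\E^{4h_0x}\|e_z\|_0^2$. Therefore
\[
|\E^{8z^3t}|\,\|e_z\|_0^2\lesssim\E^{2\re\Theta(z)}.
\]
By \eqref{der}, $\|e_z\|_0=\|\phi(z,\cdot)\|_{L^2(x,\infty)}$. Since $p$ is bounded, the
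differential equation for $\phi$ gives $|\phi(z,x)|+|\phi'(z,x)|\lesssim|z|^2\|e_z\|_0$.
For the kernel $\E^{-zy}$ in place of $H$ we have $f_x=\phi(z,x)e_z$ and $I=\phi(z,x)^2$,
and the operator has relative norm at most $\|e_z\|_0^2$. By Lemma~\ref{L:phase}(b), all
five quantities for $G_1$ are therefore bounded by a constant times
\[
\int_{\re z=2h_0}|z|^4\,\E^{2h_0\delta t-4\delta_1h_0t(1+|z|^2)}|dz|\to0 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T2}}

\subsection{The front}
For $j\le\log t$ we have $\la_{j+1}/\la_j=O(t^{-2}\log^2t)$. For $x\ge4c^2t$ the sum in
(i) thus tends to zero, and (i) follows from Theorem~\ref{T1} with $\tau=0$.

Now take any sequence of points with $t\to\infty$ and $4c^2t-M\log t\le x\le4c^2t$. Along
it, $\sol\to0$. After passing to a subsequence there is a fixed $J\ge0$ such that
\[
\la_j\to\infty\ \ (j<J),\qquad\la_J\to\la\in[0,\infty),\qquad\la_{J+1}\to0 .
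\]
By Lemma~\ref{L:red} it suffices to show that $p\to-8c^2\la/(1+\la)^2$.

Put $Q_\infty(f)=\|f\|_{H^2}^2+2c\la|f_2(c)|^2$ if $f=Bb^Jf_2$ with $f_2\in H^2$, and
$Q_\infty(f)=\infty$ otherwise. We prove two statements.

\emph{If $f_t\to f$ weakly in $H^2$, then $\liminf Q(f_t)\ge Q_\infty(f)$.}
We may assume that $Q(f_t)$ is bounded. The masses at the $\kappa_j$ tend to infinity, so
$f(\kappa_j)=0$. Let $T(s)=\sum_{j\le J}T_js^j$ be the Taylor polynomial of $f_t(c-s)$.
The remainder is $O(s^{J+1})$ on $[0,c-h_0]$, so its weighted square integral is
$O(\mathsf m_{2J+2})=O(\la_{J+1})$. By \eqref{mom}, uniformly in $T$,
\[
\int_{h_0}^c|T(c-h)|^2\E^{8h^3t-2hx}w\,dh
=(1+o(1))\,w_0\E^{8c^3t-2cx}\int_0^\infty|T(s)|^2s^\alpha\E^{-\Lambda s}ds .
\]
The right side is comparable to $\sum_{j\le J}\la_j|T_j|^2$. Hence $T_j\to0$ for $j<J$, so
that $f=Bb^Jf_2$ and $|T_J|\to|B(c)f_2(c)|(2c)^{-J}$. The last integral is at least
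$|T_J|^2J!\,\Gamma(J+1+\alpha)\Lambda^{-2J-1-\alpha}$, with equality for multiples of the
Laguerre polynomial $L_J^{(\alpha)}(\Lambda s)$. This proves the statement.

\emph{For $f=Bb^Jf_2$ there are $f_t\to f$ in $H^2$ with $Q(f_t)\to Q_\infty(f)$.}
Take $f_t=Bf_2\prod_{j=1}^J\frac{z-h_j}{z+h_j}$, where the numbers $\Lambda(c-h_j)$ are
the zeros of $L_J^{(\alpha)}$, and use \eqref{mom}.

For real $l_i$ and $z_i>0$ we have
\be\label{var}
\sum_{i,j}l_il_j\KK(z_i,z_j)=\max_f\Big(2\re\sum_il_if(z_i)-Q(f)\Big),
\ee
and the maximizers are bounded in $H^2$. The two statements therefore show that $\KK$
converges pointwise to the kernel of $Q_\infty$. Up to the factor
$(Bb^J)(z)(Bb^J)(\zeta)$, this is the kernel \eqref{kernel} for $\rho^0=2c\la\,\delta_c$ at
$x=0$. The corresponding one-soliton potential has the value $-8c^2\la/(1+\la)^2$ there.
Apply \eqref{angle} to both kernels, and let first $t\to\infty$ and then $z\to\infty$.
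This proves (i).

\subsection{The elliptic zone}
By \eqref{nlog}, $n\to\infty$ uniformly in the region of (ii). Fix a large $z_1$ and put
$z_2=2z_1$. Replacing $\omega$ by $\omega_1$ changes $Q$ by a factor between
$\E^{-\epsilon_1}$ and $\E^{\epsilon_1}$. It therefore changes $\mathcal A_{z_1}[\KK]$ by
$O(z_1^2\epsilon_1)$, and it changes $\qel$ by $O(\epsilon_1)$. We claim that, after this
replacement,
\be\label{claim}
\frac{E(z_i)E(z_j)}{B(z_i)B(z_j)}\,\KK(z_i,z_j)=S(z_i,z_j)+o(1),\qquad i,j=1,2 .
\ee
Given \eqref{claim}, Lemma~\ref{L:model} and \eqref{angle} yield
\[
|p-\qel|\le C/z_1+Cz_1^2\epsilon_1+o(1).
\]
Choosing first $z_1$ and then $\epsilon_1$, and using Lemma~\ref{L:red}, we obtain (ii).

It remains to prove \eqref{claim} with $\omega=\omega_1$. In this case
\be\label{QB}
Q(Bf)=\frac1{2\pi}\int_{\I\R}|f|^2|dz|
+\frac1{2\pi}\int_{h_0}^c|f|^2\E^{2U+2\re\Theta}(c-h)^\alpha\omega_1\,dh,
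\ee
and on $(a,c)$ the weight equals $|E|^2$. Fix real $l_1,l_2$ and put
$\LL(f)=\sum_il_iE(z_i)f(z_i)$. By polarization it suffices to show that
\be\label{claim2}
\sup_{Q(f)\le1}|\LL(f/B)|^2=\|g_\infty\|_\MM^2+o(1),\qquad g_\infty=\sum_\beta\LL(g_\beta)g_\beta .
\ee
Both $v(z_i)$ and $L-v(z_i)$ are bounded below, so
$|\LL(g_\beta)|\lesssim\E^{-c_0|\beta|}$. Hence the truncation
\[
g=\sum_{|\beta|\le\beta_1}\LL(g_\beta)g_\beta
\]
is uniformly as close to $g_\infty$ as we wish when $\beta_1$ is large. It satisfies
$\LL(g)=\|g\|_\MM^2$, $g_-=\overline{g_+}$ and $|gE|\lesssim|Y|^{-1/2}$. We also fix
$\theta\in(0,1)$ and put
\[
\varrho(z)=\sqrt{\frac{z-a}{z-c}},\quad\re\varrho\ge0,\qquad
V=\Big(\frac\varrho{\varrho+\theta}\Big)^{30},\qquad V^*=\Big(\frac\varrho{\varrho-\theta}\Big)^{30}.
\]
Then $|V|\le1$, $V(z_i)=1+O(\theta)$, and $V_\pm^*=V_\mp$ on the cut.

\smallskip
\emph{Step 1: oscillation.} We have
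\be\label{osc}
\int_a^cg_+^2|E|^2dh\to0,\qquad\int_a^cV_+^2g_+^2|E|^2dh\to0 .
\ee
Indeed, with $h=a+\ell u$ each integral takes the form
\[
\int_0^1\frac{\mathsf a(u)\,\E^{2\I\im\Theta_+}}{\sqrt{u(1-u)}}\,du
\]
with a uniformly bounded amplitude $\mathsf a$. On compact subsets of $(0,1)$ the
derivative $\mathsf a'$ is uniformly bounded too. This is explicit for $v$ and $V$. For
$\arg D_+$ it follows from the boundary gradient estimate, applied in the variable
$(z-a)/\ell$ to the bounded harmonic function $\log|D|-\frac\alpha2\log|b|$, whose
boundary values are smooth. On the same sets $|\pa_u\Theta_+|\asymp n$ and
$|\pa_u^2\Theta_+|\lesssim n$. Discard small neighborhoods of $0$ and $1$ and integrate by
parts.

\smallskip
\emph{Step 2: the upper bound.} Let $Q(f)\le1$ and $f_1=f/B$. Since
$\gamma_j^2|f(\kappa_j)|^2\E^{8\kappa_j^3t-2\kappa_jx}\le1$, Lemma~\ref{L:phase}(c) gives
$|f(\kappa_j)E(\kappa_j)|\lesssim\E^{-c_0t}$. Also $|g_{\beta_-}E|\asymp1$ at the points
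$\kappa_j$ and $z_i$. The function
\[
f_1-\sum_j\frac{\Res_{\kappa_j}f_1}{g_{\beta_-}(\kappa_j)}\,\frac{g_{\beta_-}(z)}{z-\kappa_j}
\]
belongs to $\MM$, and the subtracted sum is $O(\E^{-c_0t})$ both in the boundary norm and
under $\LL$. Thus $\LL(f_1)=\langle f_1,g_\infty\rangle_\MM+o(1)$, where the scalar
product is the boundary integral. The boundary norm of $f_1$ is at most $\sqrt2$. Since
$f_1$ has no jump across the cut,
\[
\langle f_1,g\rangle_\MM=\frac1{2\pi}\int_{\I\R}f_1\bar g\,|dz|
+\frac1{2\pi}\int_a^cf_1\,\overline{(g_++g_-)}\,|E|^2dh .
\]
By the Cauchy--Schwarz inequality and \eqref{osc},
$|\langle f_1,g\rangle_\MM|^2\le\|g\|_\MM^2+o(1)$. Letting $\beta_1\to\infty$ proves the
inequality $\le$ in \eqref{claim2}.

\smallskip
\emph{Step 3: an almost analytic test function.} Let
$\mathcal S=\{|\arg(z-a)|<\pi/8\}$. On the cut,
$|Y||E|^2$ coincides with
\[
\mathcal J(z)=\sqrt{(z^2-a^2)(z+c)}\;(c-z)^{\alpha+1/2}\,\omega_1(z)\,\E^{8z^3t-2zx}.
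\]
Since $\alpha+\frac12\in\{0,1\}$, the function $1/\mathcal J$ is holomorphic in
$\mathcal S$ apart from a possible pole at $c$. In $\mathcal S\setminus[a,c]$ define
\[
g_\beta^*=\frac{2\pi}\Pi\,\frac{\E^{2\beta L}}{1+\E^{2\beta L}}\,\frac1{\mathcal J\,g_\beta},\qquad
g^*=\sum_{|\beta|\le\beta_1}\LL(g_\beta)g_\beta^* .
\]
Computing $g_{\beta+}g_{\beta-}=|g_{\beta+}|^2$ shows that $g_\pm^*=g_\mp$. By
\eqref{Dbound} and the boundedness of $1/\omega_1$ in $\mathcal S$,
\be\label{gstar}
|g^*E|\lesssim|z|^{1/2}|Y|^{-1/2}\,\E^{\beta_1(L-\re v)}\,\E^{-2\re\Theta}.
\ee
The root $\varrho$ takes the value $\theta$ only on $(-\infty,a)$, so $V^*$ is bounded in
$\mathcal S$. Put
\[
\tilde g=Vg+\mathbf 1_{\mathcal S}V^*g^* .
\]
This function has no jump across $(a,c)$ and is $O(|z-c|^{-1/2})$ near $c$. So it is
holomorphic in the half-plane except for the jump $V^*g^*$ across $\pa\mathcal S$.

At a point $\zeta=a+\ell u\E^{\pm\I\pi/8}$ of $\pa\mathcal S$ we have
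$|Y|\gtrsim\ell\sqrt{u(1+u)}$, hence $L-\re v\lesssim\log(2+u)$. Also
$|V^*|\lesssim u^{15}$. So \eqref{gstar} and Lemma~\ref{L:phase}(c) give
\be\label{jump}
|V^*g^*E|\lesssim\ell^{-1/2}u^{59/4}(2+u)^C\E^{-c_0n\chi(u)}\quad\text{on }\pa\mathcal S .
\ee
At $z_1$ and $z_2$ the bound \eqref{gstar} is $O(t^C\E^{-c_0t})$, because $\ell\ge1/t$. Hence
\be\label{Lg}
\LL(\tilde g)=\|g\|_\MM^2+O(\theta)+o(1).
\ee
The interval $[h_0,a]$ contributes to the integral \eqref{QB} for $\tilde g$ at most
\[
C\int_{h_0}^a\frac{\E^{2\re\Theta}}{|Y|}\,dh\lesssim\int_0^\infty\frac{\E^{-c_0n\chi(u)}}{\sqrt{u(1+u)}}\,du\to0 .
\]
On the cut, $\tilde g=V_+g_++V_-g_-$. By \eqref{osc} and $|V|\le1$, the right side of
\eqref{QB} for $\tilde g$ is therefore at most $\|g\|_\MM^2+o(1)$.

\smallskip
\emph{Step 4: removing the jump.} Define $h_j$ by $\nu([a,h_j])=j$ for the integers
$1\le j\le\nu([a,c])$. Put $P(z)=\prod_j\frac{z-h_j}{z+h_j}$, and let
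$\vartheta\in[0,1)$ be the fractional part of $\nu([a,c])$. By Lemma~\ref{L:phase}(a) and
integration by parts,
\[
\log\big(|P|\E^U\big)=-\vartheta\log|b(z)|-\int_a^c\big\{\nu([a,h])\big\}\,\pa_h\log\Big|\frac{z+h}{z-h}\Big|\,dh,
\]
where braces denote the fractional part. The integral is at most $C+2\log(1+\ell/d)$ in
modulus, where $d=\operatorname{dist}(z,[a,c])$. Consequently
\be\label{Pb}
\begin{aligned}
|P|\E^U&\gtrsim\ell^{-\vartheta}u^2(1+u)^{-3}&&\text{on }\pa\mathcal S,\\
|P|\E^U&\lesssim\ell^{-\vartheta}n^6&&\text{on }\I\R\cup[h_0,\infty).
\end{aligned}
\ee
The second bound is immediate if $d\ge\ell n^{-2}$. Otherwise pass from $z$ to
$z+\I\ell n^{-2}$. This increases $|P|$, and it changes $U$ by $O(1)$ because
$|\nabla U|\lesssim t(1+\sqrt{\ell/|z-c|})$.

With $\pa\mathcal S$ positively oriented, set
\[
\mathcal C(z)=\frac{P(z)}{2\pi\I}\int_{\pa\mathcal S}\frac{V^*(\zeta)g^*(\zeta)}{P(\zeta)}\,\frac{d\zeta}{\zeta-z},\qquad
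f_1=\tilde g-\mathcal C .
\]
The function $f_1$ has no jump, is bounded near $a$, and is $O(1/z)$ at infinity. Hence
$f_1\in H^2$.

Let $z\in\I\R\cup[h_0,\infty)$ and $\zeta\in\pa\mathcal S$. Then
\[
|\zeta-z|\gtrsim\ell u+|z-a|\ge\frac{u}{1+u}\,(\ell+|z-a|),\qquad
|D(\zeta)|\gtrsim\frac{\ell^{\alpha/2}}{1+u},
\]
the latter by \eqref{Dbound}. Combining this with \eqref{jump} and \eqref{Pb}, we get
\[
|\mathcal C(z)|\E^{U(z)}\lesssim\frac{n^6\,\ell^{(1-\alpha)/2}}{\ell+|z-a|}
\int_0^\infty u^{47/4}(2+u)^C\E^{-c_0n\chi(u)}du
\lesssim\frac1n\,\frac{\ell^{(1-\alpha)/2}}{\ell+|z-a|},
\]
since the integral is $O(n^{-17/2})$. In particular, $\LL(\mathcal C)=O(1/n)$. We have
$\re\Theta\le0$ on $[h_0,c]$, and
\[
\int_{h_0}^c\frac{\ell^{1-\alpha}(c-h)^\alpha}{(\ell+|h-a|)^2}\,dh\lesssim1 .
\]
So the right side of \eqref{QB} for $\mathcal C$ is $O(n^{-2})$.

Together with Step 3, this shows that $Q(Bf_1)\le\|g\|_\MM^2+o(1)$ and that \eqref{Lg}
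holds for $f_1$. By \eqref{var}, the left side of \eqref{claim2} is at least
\[
2\re\LL(f_1)-Q(Bf_1)\ge\|g\|_\MM^2-O(\theta)-o(1).
\]
Letting $\theta\to0$ and then $\beta_1\to\infty$ completes the proof of \eqref{claim2},
and with it the proof of Theorem~\ref{T2}. \qed

\end{document}
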